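\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}

\title{{\bf Bounding the scalar hair of a Kerr black hole\\ by the dark area of its image}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ray tracing of individual Kerr black holes with scalar hair (KBHsSH) has shown that hair can shrink the central dark region of the image, and almost erase it. Here we prove a limit to this effect for the whole family. Consider a stationary, equatorially symmetric black hole (BH) obeying the null energy condition, lit by an arbitrary equatorial disc. At every inclination its image contains a completely dark region, the inner shadow, of area $A_0\ge A_{\rm H}/2$, where $A_{\rm H}$ is the horizon area. For KBHsSH it follows that $A_0\ge4\pi|J_{\rm H}|$, where $J_{\rm H}$ is the horizon angular momentum. A small dark region therefore gives an explicit lower bound on the hair. The constant $1/2$ cannot be raised to $0.508$. In radius, the bound is within $4\%$ of equality for face-on Kerr BHs of any spin, and within $7\%$ of published nearly face-on values for KBHsSH with up to $71\%$ of their mass in the hair. We also show that both of the conjectured bounds $\frac{27}{16}A_{\rm H}\le A_{\rm sh}\le27\pi M^2$ on the full shadow are false without spherical symmetry, even under the dominant and strong energy conditions.
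\end{abstract}

\section{Introduction}

Horizon-scale images are now available for two supermassive black hole (BH) candidates~\cite{EHT}. Each shows a bright ring around a dim centre. Future arrays should resolve that centre, so it is timely to ask what it reveals if the Kerr metric is not assumed.

Kerr BHs with scalar hair (KBHsSH)~\cite{HR14,HR15} are a natural testing ground. They solve Einstein's equations with a massive complex scalar field, and interpolate between vacuum Kerr BHs and boson stars. Their shadows can be very unlike those of Kerr~\cite{Cunha15}. Vincent, Gourgoulhon, Herdeiro and Radu~\cite{Vincent} imaged three of them, surrounded by an emitting torus, at an inclination of $85^\circ$. They compared each with the Kerr BH of equal mass $M$ and angular momentum $J$. The ring was smaller by $5\%$ and by $20\%$ in the first two cases. In the third the shadow could no longer be seen.

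Later studies fitted the shadow size in part of the parameter space~\cite{Cunha19} and computed thin disc images~\cite{Gyulchev,Wan}. For a thin disc the darkest feature is the \emph{inner shadow}, formed by the rays that reach the horizon without meeting the equatorial plane~\cite{DN,Chael}. Wan et al.~\cite{Wan} found that it is generally more sensitive to the hair than the ring is. All these results are numerical, and concern samples of solutions.

General bounds on images are mostly confined to spherical symmetry~\cite{LuLyu,YangLu,Hod,FuSong,Walia}. There, under suitable energy conditions, the areas of the shadow and of the horizon obey~\cite{Hod,YangLu}
\begin{equation}
\tfrac{27}{16}A_{\rm H}\le A_{\rm sh}\le 27\pi M^2 \ .
\label{FL}
\end{equation}
Feng and L\"u, having examined several rotating solutions, conjectured that these bounds hold for BHs in Einstein gravity in general~\cite{FengLu}. The closest work that needs no symmetry comes from holography. Susskind~\cite{Susskind} and Corley and Jacobson~\cite{CJ} showed that the primary image of a horizon on a distant flat screen is at least as large as the horizon, which amounts to $A_{\rm sh}\ge A_{\rm H}$. But a disc covers part of the shadow, so this does not say how much of the image stays dark.

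That is the question addressed here. Our main conclusion (Theorem~\ref{main}) is that the inner shadow of every equatorially symmetric KBHSH, seen from afar at any inclination, has area
\begin{equation}
A_0\ \ge\ \tfrac12 A_{\rm H}\ \ge\ 4\pi|J_{\rm H}| \ ,
\label{headline}
\end{equation}
where $J_{\rm H}$ is the Komar angular momentum of the horizon. The first inequality is the new one. The second is an application of~\cite{JRD}. The result goes beyond the earlier imaging studies in three ways. Firstly, it holds for any amount of hair, including cases with chaotic lensing and disconnected shadows. Secondly, it does not depend on the emissivity, opacity, motion or inner radius of the disc, provided the emission is equatorial. Thirdly, it is close to an equality for face-on observers, so it turns a size deficit into a useful bound on the hair. Along the way we disprove both halves of the conjecture~\eqref{FL}.

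Section~\ref{s2} lists the properties of the backgrounds that we use. Section~\ref{s3} treats the shadow in the absence of emitting matter. Section~\ref{s4} adds the disc, proves~\eqref{headline} and examines its sharpness. Section~\ref{s5} discusses what remains open.

\section{The black hole backgrounds}
\label{s2}

We set $G=c=1$. KBHsSH have the metric
\begin{equation}
ds^2=-e^{2F_0}Ndt^2+e^{2F_1}\Big(\frac{dr^2}{N}+r^2d\theta^2\Big)
+e^{2F_2}r^2\sin^2\theta\,(d\varphi-Wdt)^2 \ ,
\label{metric}
\end{equation}
with $N=1-r_H/r$, and a scalar field $\Phi=\phi(r,\theta)e^{i(m\varphi-wt)}$. The functions $F_i$ and $W$ depend on $(r,\theta)$ and are smooth up to the horizon. There $F_1-F_0$ is constant and $W$ takes a constant value $\Omega_H$~\cite{HR15}. For both even and odd $\phi$, the metric is invariant under $\theta\to\pi-\theta$. The matter obeys the dominant energy condition, and for null $k$
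\begin{equation}
R_{ab}k^ak^b=16\pi\,|k^a\partial_a\Phi|^2 \ .
\label{ricci}
\end{equation}

Images are obtained by following rays backwards in time. We reverse the time orientation once and for all, so that rays leave the observer and fall through a future horizon. We shall use the following properties.

\begin{itemize}
\item[(B1)] The exterior, with its horizon attached, is $\mathbb{R}\times\Sigma$, with a metric smooth up to the boundary. The coordinate $\tau\in\mathbb{R}$ has spacelike level sets, and $\xi=\partial_\tau$ is a Killing field. The manifold $\Sigma$ is the union of a compact set and one end, where the metric is Minkowskian up to $O(1/r)$ and $\xi$ is timelike.
\item[(B2)] The boundary $\HH=\mathbb{R}\times S$, with $S$ compact and connected, is a null hypersurface of zero expansion. Future-directed causal curves cross it only inwards.
\item[(B3)] Every event can be reached from the end by a future-directed timelike curve.
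\item[(B4)] $R_{ab}k^ak^b\ge0$ for all null $k$.
\item[(B5)] A reflection of $\Sigma$ is a spacetime isometry. Its fixed set $\EE$, the equatorial plane, divides spacetime into two halves, which the reflection exchanges.
\end{itemize}

Ergoregions and stable light rings are allowed. We label the generators of $\HH$ by the points of the cut $\{0\}\times S$. By (B2), all cuts induce the same area element $dA$ on the set of generators. The total area is $A_{\rm H}\equiv4\pi R_{\rm H}^2$.

To verify these properties for KBHsSH, put $d\tau=dt+h\,dr/N$ and $d\tilde\varphi=d\varphi+\Omega_Hh\,dr/N$. Here $h(r)\ge0$ equals $e^{F_1-F_0}$ at $r_H$ and falls to zero in a thin collar. We let it fall so steeply that $Y=(e^{2(F_1-F_0)}-h^2)/N$ is positive for all $r\ge r_H$. Then
\begin{align*}
ds^2={}&e^{2F_0}\left(-Nd\tau^2+2h\,d\tau dr+Ydr^2\right)+e^{2F_1}r^2d\theta^2\\
&+e^{2F_2}r^2\sin^2\theta\Big(d\tilde\varphi-Wd\tau+\frac{W-\Omega_H}{N}\,h\,dr\Big)^2 .
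\end{align*}
This metric is regular at the Killing horizon $r=r_H$ and has spacelike $\tau$ slices, which gives (B1) and (B2). Curves with $d\varphi=Wdt$ that move slowly in $(r,\theta)$ are timelike, which gives (B3). Equation~\eqref{ricci} gives (B4), and the equatorial symmetry gives (B5). Kerr BHs with $|J|\le M^2$ satisfy (B1)--(B5) in ingoing Kerr--Schild coordinates.

\section{Ray-tracing setup and shadow areas}
\label{s3}

The observer is static, with 4-velocity $u$, at an event $p$ with $\tau=0$ and $r=D$. Each direction $n$ on the sky defines a null geodesic with tangent $k$ and affine parameter $s$. We normalise by $s=0$ and $g(k,u)=-1$ at $p$. The \emph{shadow} is the set of directions whose rays reach $\HH$, and $\lambda(n)$ is the value of $s$ at arrival.

The \emph{screen area} of a set of directions is $D^2$ times its solid angle. We write $X\gtrsim X'$ for
\[
X\ge\Big(1-C\,\frac{\ln D}{D}\Big)X' \qquad\text{for all large $D$,}
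\]
where $C$ depends only on the spacetime. As $D\to\infty$, screen areas become areas in the impact parameter plane and $\gtrsim$ becomes $\ge$. Equations~\eqref{FL} and~\eqref{headline} refer to this limit. For Sgr~A$^*$, $D/M\approx4\times10^{10}$.

Let $I^+(p)$ be the set of events reached from $p$ by timelike curves. A shadow ray is \emph{prompt} if its endpoint on $\HH$ is not in $I^+(p)$. The term is Witten's~\cite{Witten}. A causal curve from $p$ that ends outside $I^+(p)$ is an unbroken null geodesic, with no point conjugate to $p$ before its endpoint~\cite[Props.~4.5.10, 4.5.12]{HE}. To apply such results at $\HH$, we extend the metric slightly beyond it. By (B2) this creates no new causal curves between points of $\mathbb{R}\times\Sigma$.

\begin{lemma}\label{prompt}
Assume (B1)--(B3). Every generator of $\HH$ is hit by a prompt ray, and all prompt rays have $\lambda\le D+O(\ln D)$.
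\end{lemma}

\begin{proof}
Fix a static worldline $o_\sigma=(\sigma,x)$ far out in the end. The open sets $I^+(o_\sigma)$ grow as $\sigma$ decreases. By (B3) they cover the compact cut $\{0\}\times S$, so one of them contains it. The worldline can be reached from $p$ in a time $D+O(\ln D)$: move radially with $|dr/d\tau|=1-O(1/r)$, and then along a fixed sphere. By stationarity there is thus a $T=D+O(\ln D)$ such that every point of $\HH$ with $\tau\ge T$ lies in $I^+(p)$.

Fix a generator, and take causal curves from $p$ to it whose arrival times tend to the infimum. By (B1), when parametrised by $\tau$, they are uniformly Lipschitz and stay in a compact set. A subsequence converges to a causal curve that attains the infimum. Its endpoint is not in the open set $I^+(p)$, since otherwise earlier points of the generator would be. So the curve is a null geodesic.

A null geodesic tangent to $\HH$ is a generator, and cannot have come from $p$. Hence every shadow ray is transverse to $\HH$. In particular, our geodesic first meets $\HH$ at its endpoint, and is a prompt ray.

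To bound $\lambda$, extend $r$ to a smooth positive function on $\Sigma$. By (B1) there is a $C\ge1$ such that all future causal vectors obey
\[
-g(k,\xi)\le(1+C/r)\,k^\tau \ ,\qquad |k^r|\le(1+C/r)\,k^\tau \ .
\]
The function $r_*=r-C\ln(r+C)\le r$ then satisfies $|dr_*/d\tau|\le1$. So along any ray $r\ge\max\{r_{\min},\,r_*(D)-\tau\}$. The conserved energy is $E=-g(k,\xi)=1+O(1/D)$, and a prompt ray ends before $\tau=T$. Therefore
\[
E\lambda\le\int_0^T\Big(1+\frac{C}{\max\{r_{\min},\,r_*(D)-\tau\}}\Big)d\tau=D+O(\ln D)\ . \qedhere
\]
\end{proof}

The next statement is the area argument of~\cite{Susskind,CJ}, itself related to the magnification theorem of lensing~\cite{Schneider}. We need it for parts of the horizon and for a point observer, and we retain the contribution of the matter. For a shadow ray define
\begin{equation}
K=\int_0^\lambda s\Big(1-\frac s\lambda\Big)R_{ab}k^ak^b\,ds\ \ge0 \ .
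\end{equation}
For KBHsSH, \eqref{ricci} makes $K$ a weighted column density of the hair.

\begin{proposition}\label{local}
Assume (B1)--(B4), and let $B\subset S$ be a measurable set of generators. The prompt rays that end on $B$ fill a screen area
\begin{equation}
A(B)\ \gtrsim\ \int_B\ \sum e^{K}\,dA\ \ge\ \int_B dA \ ,
\label{localeq}
\end{equation}
where the sum runs over the prompt rays hitting each generator.
\end{proposition}

\begin{proof}
By transversality the shadow is open, and the map $\Psi$ sending a direction to the generator it hits is smooth. The prompt directions form a relatively closed subset $P$.

Let $J_1,J_2$ be the Jacobi fields produced by two orthonormal variations of $n$, and put $y^4=\det g(J_i,J_j)$. The endpoint varies by $J_i(\lambda)+(\delta_i\lambda)k$, which is tangent to $\HH$. Since $k$ is null and orthogonal to $J_i$, these two vectors also have Gram determinant $y(\lambda)^4$. By (B2), the Jacobian of $\Psi$ is therefore $y(\lambda)^2$.

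On a prompt ray $y>0$ for $0<s<\lambda$, and $y=s+O(s^3)$. The Raychaudhuri equation gives $y''/y\le-\frac12R_{kk}$, where $R_{kk}=R_{ab}k^ak^b$. For $z=\ln(y/s)$ we get
\[
(s^2z')'=s^2\left(y''/y-z'^2\right)\le-\tfrac12s^2R_{kk} \ .
\]
Two integrations from $s=0$ give $y(\lambda)^2\le\lambda^2e^{-K}$. This also holds if $y(\lambda)=0$. The change of variables formula, with multiplicities, now yields
\[
\int_{P\cap\Psi^{-1}B}d\Omega\ \ge\int_{P\cap\Psi^{-1}B}\frac{e^K}{\lambda^2}\,y(\lambda)^2\,d\Omega
=\int_B\sum\frac{e^K}{\lambda^2}\,dA \ .
\]
By Lemma~\ref{prompt} no sum is empty, and $D^2/\lambda^2\gtrsim1$.
\end{proof}

Taking $B=S$ recovers $A_{\rm sh}\gtrsim A_{\rm H}$. So any ring that surrounds the shadow, such as the lensing ring of~\cite{Vincent}, has areal radius $\gtrsim2R_{\rm H}$. The conjecture~\eqref{FL} would raise this to $\frac{3\sqrt3}{2}R_{\rm H}$. We now show that the conjecture fails.

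\begin{theorem}\label{counter}
There are smooth, static, axisymmetric BHs, obeying (B1)--(B5) and the dominant and strong energy conditions, whose shadow seen from infinity along the axis has $A_{\rm sh}<\frac{27}{16}A_{\rm H}$. There are others with $A_{\rm sh}>27\pi M^2$.
\end{theorem}

The idea is that, in Schwarzschild, all rays on the shadow edge pass through one point behind the BH. A light clump near that point deflects them all at once, while barely changing $A_{\rm H}$ or $M$.

\begin{proof}
\emph{The energy conditions.} Consider
\[
ds^2=-e^{2U}dt^2+e^{-2U}\bar g \ ,\qquad \bar g=dr^2+r(r-2)\,d\Omega^2 \ ,
\]
with $U=U_0+v$ and $e^{2U_0}=1-2/r$. For $v=0$ this is Schwarzschild with unit mass. In this proof norms, distances, traces and $\Delta$ refer to $\bar g$. We have $\Delta U_0=0$ and ${\rm Ric}(\bar g)=2\,dU_0\otimes dU_0$. Put
\[
Q={\rm Ric}(\bar g)-2\,dU\otimes dU=-2\,(dU_0\otimes dv+dv\otimes dU_0+dv\otimes dv)\ ,
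\]
with eigenvalues $Q_i$. The static field equations~\cite[Ch.~18]{Exact} give the density and principal pressures
\[
8\pi\varrho=e^{2U}\big(2\Delta v+\tfrac12{\rm tr}\,Q\big)\ ,\qquad
8\pi p_i=e^{2U}\big(Q_i-\tfrac12{\rm tr}\,Q\big)\ .
\]
Suppose that
\begin{equation}
|\nabla v|\le|\nabla U_0| \ ,\qquad \mathcal{L}v\equiv\Delta v-3|\nabla U_0||\nabla v|\ge0 \ .
\label{dec}
\end{equation}
Then $\sum|Q_i|\le6|\nabla U_0||\nabla v|$, so $\varrho\ge|p_i|$. Also $4\pi(\varrho+\sum p_i)=e^{2U}\Delta v\ge0$. Thus~\eqref{dec} implies both energy conditions.

\emph{The construction.} Rays from an axial observer lie in meridional planes. Let $\vartheta$ be the angle they sweep. Along the critical Schwarzschild ray, of impact parameter $b=3\sqrt3$, $r$ decreases strictly to $3$ as $\vartheta\to\infty$. At $\vartheta=\pi$ this ray crosses the axis at a point $x_0$ with $r=r_1>3$. There it makes an angle $\psi\in(0,\pi/2)$ with the inward radial direction.

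Fix $r_a\in(3,r_1)$ and a small ball $\mathcal{B}\subset\{r>r_a\}$ centred on $x_0$. We take it so small that the ray meets it in a single arc and misses its mirror image. For small $\delta\ne0$, let $\ell$ be the distance to the point of the axis in $\mathcal B$ with $r=r_1+\delta$. Define
\[
Z=\ell^2+\delta^2 \ ,\qquad f=-\chi\,Z^{-1/4}+(\text{mirror image}) \ ,
\]
where $\chi$ is a fixed axisymmetric cutoff, supported in $\mathcal{B}$ and equal to $1$ near $x_0$. Since $|\nabla Z|=2\ell$ and $\Delta Z=6+O(\ell^2)$, for small $\mathcal B$ we have
\[
\Delta(-Z^{-1/4})\ge\big(\tfrac32-\tfrac54-O(\ell^2)\big)Z^{-5/4}\ge\tfrac18Z^{-5/4} ,\qquad
|\nabla Z^{-1/4}|\le\tfrac12Z^{-3/4} .
\]
Hence $\mathcal{L}f$ is bounded below, uniformly in $\delta$.

Next define a radial function $G(U_0)$ by $G(0)=0$ and $G'=\zeta e^{4U_0}$. Here $\zeta(U_0)$ is a smooth non-decreasing step from $0$ to $1$, equal to $0$ for $r\le r_a$ and to $1$ on $\mathcal{B}$. As $G''\ge4G'$, we get $\mathcal{L}G\ge G'|\nabla U_0|^2$. This is non-negative everywhere and bounded away from zero on the support of $f$. So there is a $c_0>0$, \emph{independent of $\delta$}, such that
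\[
v=\epsilon\,(c_0G+f)
\]
satisfies $\mathcal{L}v\ge0$ for all $\epsilon>0$. At fixed $\delta$, the first condition in~\eqref{dec} holds for small $\epsilon$.

For $r\le r_a$, $v$ is a constant $v_0=\epsilon c_0G(-\infty)$, and the geometry is a rescaled Schwarzschild one. So the horizon is regular, and (B1)--(B5) hold. Moreover
\begin{equation}
M=1+\epsilon c_0 \ ,\qquad A_{\rm H}=16\pi e^{-2v_0} \ .
\label{MA}
\end{equation}
A ray entering $r\le r_a$ is captured exactly when its angular momentum per unit energy is below $3\sqrt3\,e^{-2v_0}$.

\emph{The shadow.} Keep $\delta$ fixed and let $\epsilon\to0$. The spheres with $r\ge r_a$ remain strictly convex in the optical metric $e^{-4U}\bar g$, so a ray moving outwards there escapes. Capture and escape are thus both stable under small changes of $b$ and $\epsilon$. Rays with large $b$ miss the support of $f$ and escape. By compactness, all rays with $b$ outside a given neighbourhood of $3\sqrt3$ keep their Schwarzschild fate for small $\epsilon$.

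The remaining rays cross $\mathcal{B}$ and then enter $r\le r_a$ transversally. At unit energy, Hamilton's equations give $dp_\vartheta/dt=-2\partial_\vartheta v$. So these rays arrive with $p_\vartheta=b-2\epsilon\int\partial_\vartheta f\,dt$, which is smooth in $(b,\epsilon)$ and increasing in $b$. The shadow is therefore a disc, of radius
\begin{equation}
b_{\rm sh}=3\sqrt3\,e^{-2v_0}+2\epsilon I_\delta+O(\epsilon^2)\ ,\qquad I_\delta=\int\partial_\vartheta f\,dt \ ,
\label{bsh}
\end{equation}
with $I_\delta$ evaluated on the critical Schwarzschild ray.

Write the arc length along that ray, measured from $x_0$, as $|\delta|\sigma$. As $\delta\to0^\pm$ at fixed $\sigma$,
\[
Z/\delta^2\to\sigma^2\pm2\sigma\cos\psi+2 \ ,\qquad
\partial_\vartheta Z/|\delta|\to2\sqrt{r_1(r_1-2)}\;\sigma\sin\psi \ .
\]
Also $|\partial_\vartheta f|\le C|\delta|^{-3/2}(1+\sigma^2)^{-3/4}$, so dominated convergence applies. For some $c_1>0$,
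\[
|\delta|^{1/2}I_\delta\to c_1\int_{\mathbb R}\frac{\sigma\,d\sigma}{(\sigma^2\pm2\sigma\cos\psi+2)^{5/4}}
=\mp c_1\cos\psi\int_{\mathbb R}\frac{d\sigma}{(\sigma^2+1+\sin^2\psi)^{5/4}}\ .
\]
Thus $I_\delta\to\mp\infty$.

By~\eqref{MA} and~\eqref{bsh}, each of $A_{\rm sh}-\frac{27}{16}A_{\rm H}$ and $A_{\rm sh}-27\pi M^2$ has the form $\epsilon\,(12\sqrt3\,\pi I_\delta+c)+O(\epsilon^2)$, with $c$ independent of $\delta$. Choose first $|\delta|$ small and then $\epsilon$ small. For $\delta>0$ the first difference is negative, and for $\delta<0$ the second is positive.
\end{proof}

\section{Accretion disc and images}
\label{s4}

We now add a disc that does not gravitate and emits only in the plane $\EE$. It may extend to the horizon, and is otherwise arbitrary. Equatorial emission is the setting of~\cite{Gyulchev,Wan}, and approximates the inner emission of the magnetically arrested flow studied in~\cite{Chael}. The observer is at any inclination, on one side of $\EE$.

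Let $A_j$ be the screen area of the shadow rays that meet $\EE$ exactly $j$ times. Rays with $j=0$ form the inner shadow and collect no light. In a strongly hairy background a ray can cross $\EE$ hundreds of times~\cite{Wan}. The key observation is that a prompt ray cannot cross it twice.

\begin{theorem}\label{main}
Assume (B1)--(B5), and let $S_+$ be the half of the horizon on the observer's side. Then
\begin{equation}
A_0\ \gtrsim\ \int_{S_+}\sum e^K\,dA\ \ge\ \tfrac12A_{\rm H} \ ,\qquad A_1\ \gtrsim\ \tfrac12A_{\rm H} \ .
\label{maineq}
\end{equation}
Suppose also that the dominant energy condition holds, and that there is an axial symmetry preserving $\tau$. Then $A_0\gtrsim4\pi|J_{\rm H}|$. All these statements apply to KBHsSH.
\end{theorem}

\begin{proof}
The reflection preserves $\tau$ and permutes the generators. A generator that meets $\EE$ is mapped to itself, and so lies in $\EE$. The other generators each stay in one half. They form two sets $S_\pm$, each of area $A_{\rm H}/2$.

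Being the fixed set of an isometry, $\EE$ is totally geodesic. A ray from $p\notin\EE$ can therefore meet it only transversally, changing sides each time. Suppose that a ray ending on $S_\pm$ crosses $\EE$ at least twice. Replace the arc between two consecutive crossings by its mirror image. The result is a causal curve with the same endpoints. It has corners, because the reflection reverses the non-zero normal component of $k$ and preserves $k^\tau$. So its endpoint lies in $I^+(p)$, and the ray is not prompt.

A ray ending on $S_+$ has an even number of crossings, and one ending on $S_-$ has an odd number. Hence prompt rays to $S_+$ have none, and prompt rays to $S_-$ have exactly one. Proposition~\ref{local} with $B=S_\pm$ gives~\eqref{maineq}.

For the last bound we use Theorem~1 of Jaramillo, Reiris and Dain~\cite{JRD}. Under the dominant energy condition, it gives $A_{\rm H}\ge8\pi|J_{\rm H}|$ for a closed, axisymmetric, marginally trapped surface that is stable. Stability holds if the outgoing null expansion $\Theta$ has non-negative variation along some axisymmetric, nowhere vanishing, outward spacelike normal field. We verify this for $\{0\}\times S$ by the standard argument.

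Move the surface along its outward unit normal in the slice $\tau=0$, with speed $\eta$. The variation of $\Theta$ is $L\eta$, for an elliptic operator $L$. This operator has a real principal eigenvalue with a positive eigenfunction, unique up to scale~\cite{AMS} and hence axisymmetric. It suffices to show that the eigenvalue is non-negative.

If it were negative, a small displacement along the eigenfunction would give an exterior surface $S'$ with $\Theta<0$. Let $\mathcal C$ be the compact part of the slice between $S$ and $S'$. As in Lemma~\ref{prompt}, there is an earliest causal curve from $\mathcal C$ to a static worldline at a large radius $R$. By (B2) it cannot start on $S$. So it is a null geodesic that leaves $S'$ along the outgoing normal, with no focal point before its end~\cite[Props.~4.5.13, 4.5.14]{HE}.

Normalise $k^\tau=1$ on $S'$. By (B4) the affine length of this geodesic is at most $2/\min_{S'}|\Theta|$. Its energy $E$ is bounded independently of $R$, and $|dr/ds|\le2E$ far out in the end. So it cannot reach an arbitrarily large $R$, which is a contradiction.
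\end{proof}

From now on we take $D\to\infty$ and write $A_0=\pi\rho_0^2$. The theorem then reads
\begin{equation}
\rho_0\ \ge\ \sqrt2\,R_{\rm H}\ \ge\ 2\sqrt{|J_{\rm H}|} \ .
\label{radius}
\end{equation}
We first test it on vacuum BHs, with spin parameter $a$ and Boyer--Lindquist horizon radius $r_+$. There $\sqrt2R_{\rm H}=2\sqrt{Mr_+}$.\footnote{To our recollection, this expression appears in~\cite{Chael} as a numerical approximation to the face-on Kerr radius. We claim only the inequalities.}

\begin{proposition}\label{kerr}
For a Kerr BH of any spin, seen along its axis,
\[
\sqrt2\,R_{\rm H}\le\rho_0\le1.47\,R_{\rm H}<1.04\,\sqrt2\,R_{\rm H}\ .
\]
For Schwarzschild, $\rho_0\le1.425\,R_{\rm H}$. So the constant $1/2$ in $A_0\ge A_{\rm H}/2$ cannot be replaced by $0.508$.
\end{proposition}

\begin{proof}
The lower bound is~\eqref{radius}. A ray from the axis with impact parameter $b$ has radial and angular potentials~\cite{Chael}
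\[
(r^2+a^2)^2-b^2(r^2-2Mr+a^2)\ ,\qquad b^2-a^2\sin^2\theta \ .
\]
Put $\beta=b/R_{\rm H}$, $\nu=a^2/R_{\rm H}^2\in[0,\frac12]$ and $x=R_{\rm H}/\sqrt{r^2+a^2}$, where $R_{\rm H}^2=2Mr_+$. A captured ray with $\beta>1$ crosses the equator before the horizon if $I_r>I_\theta$, where
\[
I_r=\int_0^1\frac{\beta\,dx}{\sqrt{(1-\nu x^2)(1-\beta^2V)}}\ ,\qquad
I_\theta=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-\kappa\sin^2\theta}}\ ,
\]
\[
\kappa=\frac{\nu}{\beta^2}\ ,\qquad V=x^2\bigg(1-x\sqrt{\frac{1-\nu x^2}{1-\nu}}\bigg)\ge0 \ .
\]
The square root in $V$ is at most $1+\nu(1-x^2)$, so $\int_0^1V\,dx\ge(1-\nu)/12$. Both integrands have series with non-negative terms, and the coefficients of $I_\theta$ in powers of $\kappa$ decrease. Hence
\[
I_r\ge\beta\Big(1+\frac\nu6+\frac{3\nu^2}{40}+\frac{\beta^2(1-\nu)}{24}\Big) ,\qquad
I_\theta\le\frac\pi2\Big(1+\frac\kappa4+\frac{9\kappa^2}{64(1-\kappa)}\Big) .
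\]
For $\beta\ge1.47$ these give
\[
I_r\ge1.602+0.112\nu+0.110\nu^2\ ,\qquad I_\theta\le1.571+0.182\nu+0.062\nu^2 \ .
\]
The difference $0.031-0.070\nu+0.048\nu^2$ has negative discriminant, so it is positive. No such ray lies in the inner shadow.

For $\nu=0$ we have $V=x^2(1-x)$ and $I_\theta=\pi/2$. Four terms of the series give
\[
I_r\ge\beta\Big(1+\frac{\beta^2}{24}+\frac{\beta^4}{280}+\frac{\beta^6}{2688}\Big)>1.5709>\frac\pi2
\]
for $\beta\ge1.425$. Thus $A_0/A_{\rm H}\le1.425^2/4<0.508$.
\end{proof}

We can now say what a small dark region implies. Compare a hairy BH with a face-on Kerr BH of the same $M$ and $J$, when one exists. Equation~\eqref{radius} and Proposition~\ref{kerr} give
\begin{equation}
\frac{R_{\rm H}}{R_{\rm H}^{\rm Kerr}}\ \le\ 1.04\,\frac{\rho_0}{\rho_0^{\rm Kerr}} \ .
\end{equation}
Up to $4\%$, the hair can shrink the inner shadow only by shrinking the horizon at least as much. Lensing by the hair cannot imitate a small horizon.

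Equation~\eqref{radius} also bounds the irreducible mass $M_{\rm irr}=R_{\rm H}/2$ and, for $J>0$, the fraction $q=1-J_{\rm H}/J$ of angular momentum in the hair:
\begin{equation}
M_{\rm irr}\le\frac{\rho_0}{2\sqrt2}\ ,\qquad q\ \ge\ q_{\min}\equiv1-\frac{\rho_0^2}{4J} \ .
\label{hair}
\end{equation}
The observed dark region contains the inner shadow. So these bounds remain valid if its areal radius is used in place of $\rho_0$.

Table~\ref{tab} compares the bounds with the ray tracing of parity-odd KBHsSH published in~\cite{Wan}. The radii quoted there are mean radii at $D=100M$. We use the nearly face-on ones as approximations to $\rho_0$, so the table is an illustration and no part of the proof. As the hair grows, the inner shadow falls to about a quarter of the comparable Kerr radius. Yet it stays between $4\%$ and $7\%$ above $2\sqrt{J_{\rm H}}$, and~\eqref{hair} recovers the hair fraction to within $0.06$.

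\begin{table}[htbp]
\centering
\caption{Three KBHsSH of~\cite{Wan}, seen at $5^\circ$. The first five columns are from Tables I and II of that paper. The last two follow from them by~\eqref{radius} and~\eqref{hair}.}
\vspace{0.2cm}
\begin{tabular}{ccccc|cc}
\hline
$M_{\rm hair}/M$ & $J/M^2$ & $q$ & $\rho_0^{\rm Kerr}/M$ & $\rho_0/M$ & $2\sqrt{J_{\rm H}}/M$ & $q_{\min}$\\
\hline
0.175 & 0.966 & 0.304 & 2.284 & 1.707 & 1.640 & 0.246\\
0.383 & 0.860 & 0.566 & 2.502 & 1.295 & 1.222 & 0.512\\
0.711 & 0.630 & 0.821 & 2.714 & 0.716 & 0.672 & 0.797\\
\hline
\end{tabular}
\label{tab}
\end{table}

Finally, consider configurations I, II and III of~\cite{Vincent}. Their tabulated $M$ and $J_{\rm H}$ give lower bounds on $\rho_0/M$ of about $1.87$, $0.73$ and $0.09$, at every inclination. For Sgr~A$^*$, with $M/D\approx5.1\,\mu$as, a thin disc must leave dark regions with areal diameters of at least about $19$, $7.4$ and $0.9\,\mu$as.

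\section{Final remarks}
\label{s5}

The images of~\cite{Vincent} suggested that a small ring, or a missing dark centre, would signal scalar hair. For equatorial emission, Theorem~\ref{main} makes the dark centre a quantitative probe across the whole family. It never disappears, and its area bounds the irreducible mass and angular momentum of the horizon. The proof uses the matter only through energy conditions. It therefore applies equally to other hair satisfying them, such as Proca fields or scalars with a non-negative self-interaction potential.

Three limitations should be stated. Firstly, a thick torus or a jet can put emission in front of the inner shadow, as the torus of~\cite{Vincent} does at $85^\circ$. Proposition~\ref{local} then guarantees only the area of that part of the horizon whose prompt rays avoid the emitter. Secondly, the bound on $q$ needs an independent value of $J$, whereas those on $M_{\rm irr}$ and $J_{\rm H}$ need only the distance. Thirdly, the examples of Theorem~\ref{counter} are static, with matter defined through Einstein's equations, and are not KBHsSH. They show that the best general constant in $A_{\rm sh}\ge c\,A_{\rm H}$ lies in $[1,\frac{27}{16})$. Its value remains open, as does the validity of~\eqref{FL} within the KBHsSH family.

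\end{document}
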